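\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ol}{\overline}
\newcommand{\db}{\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
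\numberwithin{equation}{section}

\begin{document}

\title[Coupled vortex equations and curvature]{Coupled vortex equations
and curvature: Semi--positivity of moduli spaces over K\"ahler manifolds
of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C07, 32Q10; Secondary 14D21, 53C55}
\keywords{Coupled vortex equations, moduli space, bisectional curvature,
Nakano positivity}

\begin{abstract}
We study the sign of the curvature of the vortex--moduli metric for
triples of line bundles over a compact K\"ahler manifold $X$ of arbitrary
dimension. When the Ricci curvature of $X$ is semi--positive, the
curvature formula of Biswas and Schumacher is transformed into a sum of
squares plus an integral against the curvature tensor of $X$. It follows
that the moduli spaces are smooth and Nakano semi--positive if $X$ is a
complex surface of semi--positive bisectional curvature, or if the
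curvature of $X$ is strongly semi--positive in the sense of Siu.
Conversely, for projective $X$ of any dimension, we show that
semi--positive bisectional curvature of the moduli spaces forces
semi--positive bisectional curvature of $X$. This gives a necessary and
sufficient condition for all K\"ahler metrics on projective surfaces, and
for all K\"ahler metrics of constant scalar curvature on projective
manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension
$n$. A triple $(E_1,E_2,\phi)$ on $X$ consists of two holomorphic vector
bundles and a holomorphic map $\phi:E_2\to E_1$. Triples that are stable
for a real parameter $\tau$ carry solutions of the coupled vortex
equations \cite{Br,GP,AG}. Biswas and Schumacher \cite{BS} proved that the
resulting $L^2$ metric on the moduli space, the \emph{vortex--moduli
metric}, is K\"ahler, and they computed its curvature tensor.

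Their formula is a difference of semi--positive terms, so it does not
determine a sign. In \cite[Corollary 8.2]{BS} the bisectional curvature is
stated to be semi--positive when $n=1$. However, the negative term is
present on curves too, and the statement fails in genus at least two. In
fact B\"okstedt and Rom\~ao \cite{BR} and Biswas \cite{Bi} showed that the
symmetric products of such a curve have no K\"ahler metric of
semi--positive bisectional curvature; see \cite{BSe} for Quot schemes. For
$n\ge2$, Baptista \cite{Ba} computed K\"ahler classes and total scalar
curvatures in several cases, and Becker \cite{Bec} studied the $L^2$
metric in the setting of Seiberg--Witten theory. We know of no earlier
criterion for the sign of the curvature in these dimensions.

We consider triples in which $E_1$ and $E_2$ are line bundles. Let
$\cN_\tau$ be the moduli space of all $\tau$--stable triples of this kind,
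with arbitrary Chern classes. The restriction on the ranks is needed
already on $\bP^1$ (Remark \ref{re:rank}). Our first result is the
following.

\begin{theorem}\label{th:A}
Assume that $(X,\omega)$ is locally a product of K\"ahler manifolds, each
of which either
\begin{itemize}
\item has dimension at most two and semi--positive bisectional curvature,
or
\item has strongly semi--positive curvature in the sense of Siu.
\end{itemize}
Then, for every $\tau$, the space $\cN_\tau$ is smooth and the
vortex--moduli metric is Nakano semi--positive. In particular, its
holomorphic bisectional curvature is semi--positive.
\end{theorem}

The second alternative holds whenever the curvature operator is
semi--positive. It therefore covers flat tori and compact Hermitian
symmetric spaces. If, in addition to the hypothesis of the theorem,
$\Ric>0$, then the vortex metric on every complete linear system of $X$
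has strictly positive bisectional curvature (Theorem \ref{th:bound}).

The curvature of $X$ can in turn be detected from the moduli spaces.

\begin{theorem}\label{th:B}
Let $X$ be projective, and let $\omega$ be any K\"ahler form having a
negative holomorphic bisectional curvature at some point. Then there is a
line bundle $L$ with the following property. For all sufficiently large
$\tau$, the vortex--moduli metric has a negative holomorphic bisectional
curvature at a smooth point of $\cN_\tau$ with $E_1\otimes E_2^*\simeq L$.
\end{theorem}

One might have expected the relevant condition to be $\Ric\ge0$. Indeed,
the infinitesimal deformations of a smooth divisor $D$ form the space
$H^0(D,K_D\otimes K_X^{-1})$. By Berndtsson's theorem
\cite[Theorem 1.2]{Ber}, the metric on these spaces given by integration
over $D$ is Nakano semi--positive as soon as $\Ric\ge0$. Theorem
\ref{th:B} shows that the analogue for vortices is false, for instance on
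every Ricci--flat projective K3 surface.

Together with Mok's uniformization theorem, the two results give the
following corollary.

\begin{corollary}\label{co:C}
Let $X$ be projective. Consider the conditions:
\begin{enumerate}
\item[(a)] for every $\tau$, the smooth locus of $\cN_\tau$ has
semi--positive bisectional curvature;
\item[(b)] for every $\tau$, the space $\cN_\tau$ is smooth and Nakano
semi--positive;
\item[(c)] $(X,\omega)$ has semi--positive bisectional curvature.
\end{enumerate}
They are equivalent if $n\le2$, and more generally if no de Rham factor of
the universal cover is biholomorphic to $\bP^m$ with $m\ge3$. They are
also equivalent if $\omega$ has constant scalar curvature. Without any of
these assumptions, $X$ admits a K\"ahler form satisfying {\rm(a)} if and
only if it admits one satisfying {\rm(c)}.
\end{corollary}

We do not know whether (c) implies (a) for every K\"ahler form. The
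undecided case is that of a factor $\bP^m$, $m\ge3$, whose metric has
semi--positive bisectional curvature but violates the inequality
\eqref{adm} below.

The paper is organized as follows. Section \ref{se:basic} fixes the
conventions and the curvature condition on $X$. Section \ref{se:def}
recalls the elliptic complex and the curvature formula of \cite{BS}. In
Section \ref{se:green} we prove a positivity property of a Green's
operator on tensors. Section \ref{se:curv} contains the sum of squares
formula and the proof of Theorem \ref{th:A}. In Section \ref{se:snc} we
study vortices along normal crossing divisors as $\tau\to\infty$, and in
Section \ref{se:conv} we deduce Theorem \ref{th:B} and Corollary
\ref{co:C}.

\section{Basic definitions}\label{se:basic}

Greek indices refer to a local unitary frame of $X$, and repeated indices
are summed. Integrals over $X$ are taken with respect to $\omega^n/n!$,
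and $\Delta=\nabla_\alpha\nabla_{\bar\alpha}$ on functions. For sections
$a,a'$ of a Hermitian line bundle $(L,h)$ we write $a\bar a'=h(a,a')$. The
curvatures $\Theta$ of $L$ and $R$ of $X$ are normalized by
\[
[\nabla_\alpha,\nabla_{\bar\beta}]a=\Theta_{\alpha\bar\beta}\,a,\qquad
[\nabla_\alpha,\nabla_{\bar\beta}]b_{\bar\delta}
=R_{\alpha\bar\beta\gamma\bar\delta}\,b_{\bar\gamma},
\]
where $b$ is a $(0,1)$--form, and
$\Ric_{\gamma\bar\delta}=R_{\alpha\bar\alpha\gamma\bar\delta}$. We
identify $(0,1)$--forms with $(1,0)$--vectors by means of the metric. The
squared norm of a $(0,2)$--form $v$ is
$\frac12\sum|v_{\bar\alpha\bar\beta}|^2$; other tensors carry the tensor
norm. The $(1,0)$ and $(0,1)$ parts of $\nabla$ are $\nabla'$ and
$\nabla''$. For a $(0,1)$--form $w$ with values in a Hermitian holomorphic
bundle with curvature $\Omega$, the Bochner--Kodaira formula reads
\begin{equation}\label{BK}
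\|\db w\|^2+\|\db^*w\|^2=\|\nabla''w\|^2+\int_X
\la(\Omega_{\gamma\bar\delta}+\Ric_{\gamma\bar\delta})w_{\bar\gamma},
w_{\bar\delta}\ra .
\end{equation}

A K\"ahler metric has semi--positive bisectional curvature if
$R(t,\bar t,u,\bar u)\ge0$ for all $(1,0)$--vectors $t,u$. It is Nakano
semi--positive if
$R_{\alpha\bar\beta\gamma\bar\delta}\,\xi^{\alpha\gamma}
\ol{\xi^{\beta\delta}}\ge0$ for all $\xi$; only the symmetric part of
$\xi$ contributes. It is strongly semi--positive \cite{Si} if
$R_{\alpha\bar\beta\gamma\bar\delta}\,\zeta^{\alpha\bar\beta}
\ol{\zeta^{\delta\bar\gamma}}\ge0$ for all matrices $\zeta$ of rank at
most two. Each of the last two conditions implies the first.

\begin{definition}
We call $\omega$ admissible if its bisectional curvature is
semi--positive and
\begin{equation}\label{adm}
\sum_{m,l}\Big(R(t_m,\bar t_m,u_l,\bar u_l)-R(t_m,\bar t_l,u_m,\bar u_l)
+\Ric(t_m,\bar t_l)\la u_m,u_l\ra\Big)\ge0
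\end{equation}
for all finite families of $(1,0)$--vectors $t_m,u_m$ at a point.
\end{definition}

\begin{lemma}\label{le:adm}
Under the hypothesis of Theorem \ref{th:A}, the form $\omega$ is
admissible.
\end{lemma}

\begin{proof}
Suppose the bisectional curvature is semi--positive. The sum of the Ricci
terms in \eqref{adm} is then a pairing of two semi--positive matrices. On
a product, the Gram matrix of the $u_m$ dominates that of their
projections to a factor. So it suffices to treat each factor separately.

The first two terms of \eqref{adm} add up to the sum, over $m<l$, of
$R_{\alpha\bar\beta\gamma\bar\delta}\,\zeta^{\alpha\bar\beta}
\ol{\zeta^{\delta\bar\gamma}}$ with
$\zeta=t_m\otimes\bar u_l-t_l\otimes\bar u_m$. This settles the strongly
semi--positive case.

Now let the dimension be at most two. The sum \eqref{adm} is unchanged if
we apply a unitary matrix to the family $(u_m)$ and its conjugate to
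$(t_m)$. So we may assume that the $u_m$ are orthogonal and that $u_m=0$
for $m>2$. Since $\Ric(t,\bar t)|u|^2\ge R(t,\bar t,u,\bar u)$, the sum is
at least
\[
\sum_{m,l\le2}R(t_m,\bar t_m,u_l,\bar u_l)
-2\re R(t_1,\bar t_2,u_1,\bar u_2).
\]
This is the mean value over $|z|=1$ of $R(t,\bar t,u,\bar u)$, where
$t=t_1+zt_2$ and $u=u_1-\bar zu_2$. Hence it is non--negative.
\end{proof}

\section{Deformations and elliptic complex}\label{se:def}

\subsection{Triples and pairs}
For line bundles $E_1,E_2$ with curvatures $R^1,R^2$, the coupled vortex
equations are
\[
R^1_{\alpha\bar\alpha}+|\phi|^2=\tau_1,\qquad
R^2_{\alpha\bar\alpha}-|\phi|^2=\tau_2 .
\]
Put $L=E_1\otimes E_2^*$, $\varphi=\sqrt2\,\phi$ and
$\tau=\tau_1-\tau_2$. The equations say that $E_1\otimes E_2$ is
Hermite--Einstein and that
\begin{equation}\label{vortex}
\Theta_{\alpha\bar\alpha}+|\varphi|^2=\tau .
\end{equation}
Let $\deg L$ be the mean value of $\Theta_{\alpha\bar\alpha}$. Stability
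means that $\varphi\ne0$ and $\tau>\deg L$. In this case \eqref{vortex}
has a unique solution $h$ \cite{Br}.

Let $\cM_\tau$ be the moduli space of such pairs $(L,\varphi)$, that is,
the space of effective divisors of degree less than $\tau$. The map
\begin{equation}\label{prod}
\cN_\tau\longrightarrow\cM_\tau\times\operatorname{Pic}(X),\qquad
(E_1,E_2,\phi)\longmapsto\big((L,\varphi),E_1\otimes E_2\big)
\end{equation}
is a local biholomorphism, because squaring is one on
$\operatorname{Pic}(X)$.

The Zariski tangent space of $\cM_\tau$ is the first cohomology of the
elliptic complex
\[
\cA^{0,0}\stackrel{d}{\longrightarrow}\cA^{0,0}(L)\oplus\cA^{0,1}
\stackrel{d}{\longrightarrow}\cA^{0,1}(L)\oplus\cA^{0,2}
\stackrel{d}{\longrightarrow}\cdots,
\]
where
\[
d\eta=(-\varphi\eta,\db\eta),\quad d(a,b)=(\db a+\varphi b,\db b),\quad
d(w,v)=(\db w-\varphi v,\db v).
\]
The first two adjoints are $d^*(a,b)=\db^*b-a\bar\varphi$ and
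$d^*(w,v)=(\db^*w,\bar\varphi w+\db^*v)$. We write $\Box=dd^*+d^*d$.

Let $(\cL,\Phi)$ be a holomorphic family of pairs over a manifold $S$ with
coordinates $s^i$. The solutions of \eqref{vortex} form a smooth metric on
$\cL$ \cite[Theorem 1.2]{BS}, whose curvature on $X\times S$ we again
denote by $\Theta$. By \cite[Section 5]{BS}, the harmonic representative
of the Kodaira--Spencer class of $\partial/\partial s^i$ is
\[
\mu_i=(a_i,b_i),\qquad a_i=\nabla_i\Phi,\quad
b_{i\bar\beta}=\Theta_{i\bar\beta}.
\]
Thus
\begin{equation}\label{harm}
\db a_i=-\varphi b_i,\qquad\db b_i=0,\qquad\db^*b_i=a_i\bar\varphi .
\end{equation}
The metric on $\cM_\tau$ is $G_{i\bar\jmath}=\la\mu_i,\mu_j\ra$. The
vortex--moduli norm of \cite[Definition 6.1]{BS} is the integral of
$|\nabla_i\phi|^2+|R^1_{i\bar\beta}|^2+|R^2_{i\bar\beta}|^2$, summed over
$\beta$. By the parallelogram law, twice the vortex--moduli metric is the
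pull--back under \eqref{prod} of the product of $G$ and the flat $L^2$
metric of $\operatorname{Pic}(X)$. Therefore it suffices to prove our
theorems for $(\cM_\tau,G)$.

\subsection{The curvature tensor}
We rederive the case of \cite[Theorem 8.1]{BS} that we need, in order to
fix the signs. Let $S$ be a chart at a smooth point of $\cM_\tau$.
Differentiating \eqref{vortex} and \eqref{harm} along $S$ gives
\begin{gather}
(-\Delta+|\varphi|^2)\Theta_{i\bar\jmath}=a_i\bar a_j,\label{Tij}\\
d(\nabla_k\mu_i)=-(a_ib_k+a_kb_i,0),\qquad d^*(\nabla_k\mu_i)=0 .
\label{dmu}
\end{gather}
The commutation rule and the Bianchi identity give
$\nabla_{\bar l}\mu_i=d\Theta_{i\bar l}$, and then
\[
\nabla_{\bar l}\nabla_k\mu_i=d(\partial_k\Theta_{i\bar l})
-(\Theta_{i\bar l}a_k+\Theta_{k\bar l}a_i,0).
\]
Hence $\partial_kG_{i\bar\jmath}=\la\nabla_k\mu_i,\mu_j\ra$. At the centre
of normal coordinates, $\nabla_k\mu_i$ is therefore orthogonal to the
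harmonic space, and
\[
R^{\cM}_{i\bar\jmath k\bar l}=-\partial_k\partial_{\bar l}G_{i\bar\jmath}
=\int_X(\Theta_{i\bar l}a_k+\Theta_{k\bar l}a_i)\bar a_j
-\la\nabla_k\mu_i,\nabla_l\mu_j\ra .
\]

Fix a symmetric tensor $\xi^{ik}$, and set
\begin{gather*}
R^{\cM}(\xi)=R^{\cM}_{i\bar\jmath k\bar l}\,\xi^{ik}\ol{\xi^{jl}},\qquad
P(\xi)=2\,\xi^{ik}\ol{\xi^{jl}}\int_X\Theta_{k\bar l}\,a_i\bar a_j,\\
q=2\,\xi^{ik}a_ib_k,\qquad \nu=\xi^{ik}\nabla_k\mu_i .
\end{gather*}
Then $R^{\cM}(\xi)=P(\xi)-\|\nu\|^2$. Let $(w,v)$ be the image of
$(q,0)=-d\nu$ under the Green's operator of $\Box$. By \eqref{dmu} we have
$\Box(w,v)=(q,0)$ and $\nu=-d^*(w,v)$. So
$\|\nu\|^2=\la q,w\ra=\la\Box(w,v),(w,v)\ra$, and we may write
\begin{equation}\label{curv}
R^{\cM}(\xi)=P(\xi)-2\re\la q,w\ra+\la\Box(w,v),(w,v)\ra .
\end{equation}

\section{Green's operator on tensors}\label{se:green}

In this section and the next we assume $\Ric\ge0$, and we fix a solution
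of \eqref{vortex}. Put $f=\nabla'\varphi$.

Let $F=\C\oplus\Lambda^{1,0}\oplus\Lambda^{0,1}$. This is the
complexification of a Euclidean bundle. We denote the complex bilinear
extension of the metric by a dot, normalized so that $e\cdot\bar e=|e|^2$.
Let $\varrho$ be the real symmetric endomorphism of $F$ which is zero on
$\C$ and equals $\frac12\Ric$ on one--forms. On sections of $F\otimes F$
define
\[
H=-\tfrac12(\nabla_\alpha\nabla_{\bar\alpha}
+\nabla_{\bar\alpha}\nabla_\alpha)
+\varrho\otimes1+1\otimes\varrho+|\varphi|^2 .
\]
This operator is real, self--adjoint and positive definite. It commutes
with transposition and preserves the nine summands of $F\otimes F$. On
functions and on tensors with only barred indices,
\begin{equation}\label{Hbar}
H=-\nabla_{\bar\alpha}\nabla_\alpha+|\varphi|^2 .
\end{equation}
In particular, $H=\db\db^*+\db^*\db+|\varphi|^2$ on forms of type $(0,1)$
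and $(0,2)$.

For a $(1,1)$--tensor $T$ put
$R[T]_{\alpha\bar\beta}=R_{\alpha\bar\beta\gamma\bar\delta}
T_{\delta\bar\gamma}$. From now on, $\Theta$ without indices is the
$(1,1)$--tensor $\Theta_{\alpha\bar\beta}$ on $X$.

\begin{lemma}\label{le:eqs}
We have
\[
H\Theta_{i\bar\jmath}=a_i\bar a_j,\qquad Hb_i=a_i\bar f,\qquad
H\Theta=f\otimes\bar f+R[\Theta].
\]
\end{lemma}

\begin{proof}
The first equation is \eqref{Tij}. The second follows from
$\db\db^*b_i=\db(a_i\bar\varphi)=a_i\bar f-|\varphi|^2b_i$. For the third,
the Bianchi identity gives
\[
\nabla_\gamma\nabla_{\bar\gamma}\Theta_{\alpha\bar\beta}
=\nabla_\gamma\nabla_{\bar\beta}\Theta_{\alpha\bar\gamma}
=\nabla_{\bar\beta}\nabla_\alpha\Theta_{\gamma\bar\gamma}
-R[\Theta]_{\alpha\bar\beta}
+\Ric_{\delta\bar\beta}\Theta_{\alpha\bar\delta}.
\]
By \eqref{vortex}, the first term on the right equals
$|\varphi|^2\Theta_{\alpha\bar\beta}-f_\alpha\ol{f_\beta}$. Now take the
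Hermitian part.
\end{proof}

On the algebraic tensor square of $C^\infty(X,F\otimes L)$ define a
sesquilinear form by
\[
\lla e\boxtimes k,e'\boxtimes k'\rra
=\int_X(e\otimes\bar e')\cdot H^{-1}(k\otimes\bar k').
\]
The next proposition is a tensor version of the positivity and symmetry of
the scalar Green's function, as used for the Weil--Petersson metric in
\cite{Wo,Sc}. Its proof uses the maximum principle for tensors
(cf.\ \cite{Ha}).

\begin{proposition}\label{pr:pos}
The form $\lla\ ,\ \rra$ is positive semi--definite, and it is invariant
under the flip $e\boxtimes k\mapsto k\boxtimes e$.
\end{proposition}

\begin{proof}
The invariance expresses the symmetry of $H^{-1}$.

Let $A,B,C,D$ refer to real orthonormal frames of $F$. Consider square
matrices $T=(T^{pq})$ of sections of $F\otimes F$. Write $T\ge0$ if
$T^{pq}_{AB}$ is a semi--positive Hermitian matrix in the indices $(A,p)$
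and $(B,q)$. We claim that $T\ge0$ implies $H^{-1}T\ge0$.

The function $\psi=H^{-1}1$ is positive, as one sees at a minimum point.
If $I$ is the identity matrix in $(A,p)$ and $(B,q)$, then $H(\psi I)\ge
I$, because $\varrho\ge0$. Let $\epsilon\ge0$ be minimal such that
$U=H^{-1}T+\epsilon\psi I\ge0$. Suppose that $\epsilon>0$. Then $U$ has a
unit null vector $V$ at some point. Extend $V$ by radial parallel
transport. The function $U(V,\bar V)$ has a minimum at that point, and the
terms of order zero in $(HU)(V,\bar V)$ vanish there. So
$(HU)(V,\bar V)\le0$, contradicting $HU\ge\epsilon I$. This proves the
claim.

The operator $H^{-1}$ has an integrable kernel, smooth off the diagonal:
\[
(H^{-1}T)_{AB}(x)=\int_X\cG_{AB,CD}(x,y)\,T_{CD}(y)\,dy .
\]
Apply the claim to $T^{pq}_{CD}=\delta_{pC}\delta_{qD}\beta$, where the
function $\beta\ge0$ concentrates at a point $y\ne x$. It follows that
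$\cG_{AB,CD}(x,y)$ is semi--positive in the indices $(A,C)$ and $(B,D)$.
For $Z=\sum_m e_m\boxtimes k_m$ put
$Z_{AC}(x,y)=\sum_m e_{mA}(x)\otimes k_{mC}(y)\in L_x\otimes L_y$. Then
\[
\lla Z,Z\rra=\int_{X\times X}\cG_{AB,CD}\,Z_{AC}\ol{Z_{BD}}\ge0.\qedhere
\]
\end{proof}

Put $\Theta^0=H^{-1}(f\otimes\bar f)$. The following application of the
maximum principle to $(1,1)$--forms is of the kind introduced in
\cite{MSY}.

\begin{lemma}\label{le:theta}
If the bisectional curvature of $X$ is semi--positive, then
$0\le\Theta^0\le\Theta\le\tau g$, where $g$ is the metric tensor.
\end{lemma}

\begin{proof}
By assumption, $T\ge0$ implies $R[T]\ge0$. With $\psi$ as above we have
$H(\psi g)-R[\psi g]=g$. Let $\epsilon\ge0$ be minimal such that
$U=\Theta+\epsilon\psi g\ge0$. Then
$HU=f\otimes\bar f+R[U]+\epsilon g\ge\epsilon g$, and the null vector
argument shows that $\epsilon=0$. So $\Theta\ge0$, and $\Theta\le\tau g$
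by \eqref{vortex}. Finally, $\Theta^0$ and
$\Theta-\Theta^0=H^{-1}R[\Theta]$ are semi--positive by the claim in the
preceding proof.
\end{proof}

\begin{lemma}\label{le:smooth}
If the bisectional curvature of $X$ is semi--positive, then $\cM_\tau$ is
smooth.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be the space of parallel $(1,0)$--vector fields. Their
flows are holomorphic isometries. Pulling back $(L,\varphi,h)$ by the flow
of $t\in\mathfrak p$ gives the harmonic tangent vector
$\mu_t=(\nabla_t\varphi,\Theta(t,\cdot))$.

Harmonic one--forms on $X$ are parallel, since $\Ric\ge0$. So any Zariski
tangent vector is represented by a closed pair $(a,b)$ with $b$ parallel.
Let $t\in\mathfrak p$ satisfy $\int_X\Theta(t,\bar t)=0$. Then
$\Theta(t,\cdot)=0$ by Lemma \ref{le:theta}, and $\nabla_t\varphi=0$ by
the last equation of \eqref{harm}. Hence
\[
b(\bar t)\int_X|\varphi|^2=-\int_X(\nabla_{\bar t}a)\bar\varphi
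=\int_Xa\,\ol{\nabla_t\varphi}=0 .
\]
Thus $b$ annihilates the kernel of the Hermitian form $\int_X\Theta$ on
$\mathfrak p$. It follows that $b$ is the harmonic part of
$\Theta(t',\cdot)$ for some $t'\in\mathfrak p$. Then $(a,b)-\mu_{t'}$ is
cohomologous to $(\sigma,0)$ with $\sigma\in H^0(X,L)$.

So the map $(t,\sigma)\mapsto\exp(t)^*(L,\varphi+\sigma)$, from a
neighborhood of zero in $\mathfrak p\times H^0(X,L)$ to $\cM_\tau$, is
surjective on Zariski tangent spaces at zero. Composed with a minimal
local embedding of $\cM_\tau$, it is a submersion. Hence $\cM_\tau$ is
smooth at $(L,\varphi)$.
\end{proof}

\section{Curvature of the vortex--moduli metric}\label{se:curv}

We keep $\xi$, $q$ and $(w,v)$ as in \eqref{curv}, and introduce the
tensors
\[
p=w\otimes\bar f,\qquad\chi=H^{-1}p,\qquad\Psi=H^{-1}(w\otimes\bar w).
\]
We regard $\chi_{\bar\alpha\bar\beta}$ as a $(0,1)$--form in the index
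$\beta$ with values in $T^{1,0}X$. This defines $\db\chi$, and
$(\db^*\chi)_{\bar\alpha}=-\nabla_\beta\chi_{\bar\alpha\bar\beta}$. We
write $(\nabla''w)_{\bar\alpha\bar\beta}=\nabla_{\bar\beta}w_{\bar\alpha}$.
Finally, let
\[
Z_0=\xi^{ik}a_i\boxtimes a_k,\qquad
Z_1=\tfrac12(w\boxtimes f+f\boxtimes w),\qquad Z=Z_0-Z_1 .
\]

\begin{theorem}\label{th:sos}
Assume $\Ric\ge0$. At every smooth point of $\cM_\tau$,
\begin{align*}
R^{\cM}(\xi)={}&2\lla Z,Z\rra+\|\nabla''w+\varphi\chi\|^2
+\|\bar\varphi w-\db^*\chi\|^2+\|\db\chi\|^2\\
&+\int_X\big(\Ric(w,\bar w)+\cE\big),
\end{align*}
where
\[
\cE=R_{\alpha\bar\beta\gamma\bar\delta}
\big(\Psi_{\bar\alpha\beta}\Theta_{\delta\bar\gamma}
-\chi_{\bar\alpha\bar\gamma}\ol{\chi_{\bar\beta\bar\delta}}\big)
+\Ric_{\alpha\bar\beta}\,\chi_{\bar\alpha\bar\gamma}
\ol{\chi_{\bar\beta\bar\gamma}} .
\]
\end{theorem}

\begin{proof}
We begin with the last term of \eqref{curv}. Since
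$\db(\bar\varphi w)=\bar f\wedge w+\bar\varphi\,\db w$, it equals
\begin{multline*}
\|\db^*w\|^2+\|\bar\varphi w+\db^*v\|^2+\|\db w-\varphi v\|^2+\|\db v\|^2\\
=\|\db^*w\|^2+\|\db w\|^2+\|\bar\varphi w\|^2+\la Hv,v\ra
+2\re\la\bar f\wedge w,v\ra .
\end{multline*}
This identity holds for arbitrary pairs, so the second component of
$\Box(w,v)$ is $Hv+\bar f\wedge w$. For our pair this component vanishes.
As a tensor, $\bar f\wedge w=p^t-p$, and so $v=\chi-\chi^t$. In view of
the factor $\frac12$ in the norm of two--forms, the terms containing $v$
add up to
\[
-\tfrac12\la\chi-\chi^t,p-p^t\ra=\la\chi,p^t\ra-\la\chi,p\ra .
\]
Both inner products on the right are real. With \eqref{BK} we obtain
\begin{multline}\label{s1}
\la\Box(w,v),(w,v)\ra=\|\nabla''w\|^2+\|\bar\varphi w\|^2-\la\chi,p\ra\\
+\la\chi,p^t\ra+\int_X(\Theta+\Ric)(w,\bar w).
\end{multline}

Next, Lemma \ref{le:eqs} and the invariance under the flip give
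\begin{gather*}
2\lla Z_0,Z_0\rra=P(\xi),\qquad
2\lla Z_0,Z_1\rra=2\lla Z_0,w\boxtimes f\rra=\la q,w\ra,\\
2\lla Z_1,Z_1\rra=\lla w\boxtimes f+f\boxtimes w,w\boxtimes f\rra
=\int_X\Theta^0(w,\bar w)+\la\chi,p^t\ra .
\end{gather*}
So \eqref{curv} and \eqref{s1} yield
\begin{multline}\label{s2}
R^{\cM}(\xi)=2\lla Z,Z\rra+\int_X(\Theta-\Theta^0+\Ric)(w,\bar w)\\
+\|\nabla''w\|^2+\|\bar\varphi w\|^2-\la\chi,p\ra .
\end{multline}
Since $\Theta-\Theta^0=H^{-1}R[\Theta]$ and $H^{-1}$ is symmetric,
\begin{equation}\label{s3}
\int_X(\Theta-\Theta^0)(w,\bar w)
=\int_XR_{\alpha\bar\beta\gamma\bar\delta}\,\Psi_{\bar\alpha\beta}
\Theta_{\delta\bar\gamma}.
\end{equation}

We turn to the second line of \eqref{s2}. As
$p_{\bar\alpha\bar\beta}=w_{\bar\alpha}\nabla_{\bar\beta}\bar\varphi$,
integration by parts gives
\[
\la p,\chi\ra=-\la\nabla''w,\varphi\chi\ra+\la\bar\varphi w,\db^*\chi\ra .
\]
By \eqref{Hbar},
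$-\la\chi,p\ra=\|\nabla'\chi\|^2+\|\varphi\chi\|^2-2\re\la p,\chi\ra$.
Hence the second line of \eqref{s2} equals
\begin{equation}\label{s4}
\|\nabla''w+\varphi\chi\|^2+\|\bar\varphi w-\db^*\chi\|^2
+\|\nabla'\chi\|^2-\|\db^*\chi\|^2 .
\end{equation}
The commutation rule and \eqref{BK} give, respectively,
\begin{align*}
\|\nabla'\chi\|^2&=\|\nabla''\chi\|^2+\int_X\big(
\Ric_{\alpha\bar\beta}\chi_{\bar\alpha\bar\gamma}
\ol{\chi_{\bar\beta\bar\gamma}}
+\Ric_{\gamma\bar\delta}\chi_{\bar\alpha\bar\gamma}
\ol{\chi_{\bar\alpha\bar\delta}}\big),\\
\|\db\chi\|^2+\|\db^*\chi\|^2&=\|\nabla''\chi\|^2+\int_X\big(
R_{\alpha\bar\beta\gamma\bar\delta}\chi_{\bar\alpha\bar\gamma}
\ol{\chi_{\bar\beta\bar\delta}}
+\Ric_{\gamma\bar\delta}\chi_{\bar\alpha\bar\gamma}
\ol{\chi_{\bar\alpha\bar\delta}}\big).
\end{align*}
Insert the difference of these equations in \eqref{s4}. The theorem then
follows from \eqref{s2} and \eqref{s3}.
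\end{proof}

In view of Lemma \ref{le:adm}, the next result contains Theorem
\ref{th:A}.

\begin{theorem}\label{th:bound}
Let $\omega$ be admissible, with $\Ric\ge c\,g$ for a constant $c\ge0$.
Then $\cM_\tau$ is smooth, and for every symmetric tensor $\xi\neq0$ we
have $P(\xi)>0$ and
\[
\frac{c}{c+2\tau}\,P(\xi)\ \le\ R^{\cM}(\xi)\ \le\ P(\xi).
\]
\end{theorem}

\begin{proof}
Smoothness is Lemma \ref{le:smooth}, and the upper bound follows from
$R^{\cM}(\xi)=P(\xi)-\|\nu\|^2$. The $a_i$ are linearly independent by the
first equation of \eqref{harm}, and the Green's function of
$-\Delta+|\varphi|^2$ is strictly positive. So
$P(\xi)=2\lla Z_0,Z_0\rra>0$.

The tensor $H^{-1}\big((w+f)\otimes\ol{(w+f)}\big)$ is semi--positive by
the claim in the proof of Proposition \ref{pr:pos}. At a given point,
write it as $\sum_m k_m\otimes\bar k_m$. Let $t_m$ and $u_m$ be the
vectors corresponding to the $(0,1)$--parts of $k_m$ and of $\bar k_m$.
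Comparing types, we find
\[
\Psi_{\bar\alpha\beta}=\sum_mt_m^\alpha\ol{t_m^\beta},\qquad
\chi_{\bar\alpha\bar\gamma}=\sum_mt_m^\alpha u_m^\gamma,\qquad
\Theta^0_{\delta\bar\gamma}=\sum_mu_m^\gamma\ol{u_m^\delta}.
\]
By Lemma \ref{le:theta}, replacing $\Theta$ by $\Theta^0$ does not
increase $\cE$. After this replacement $\cE$ is the left side of
\eqref{adm}. So $\cE\ge0$.

By Proposition \ref{pr:pos} and Lemma \ref{le:theta},
\[
\lla Z_1,Z_1\rra\le\lla w\boxtimes f,w\boxtimes f\rra
=\int_X\Theta^0(w,\bar w)\le\tau\|w\|^2 .
\]
Theorem \ref{th:sos} now gives
\[
R^{\cM}(\xi)\ge2\lla Z_0-Z_1,Z_0-Z_1\rra+\frac c\tau\lla Z_1,Z_1\rra
\ge\frac{2c}{c+2\tau}\lla Z_0,Z_0\rra,
\]
where the last step is obtained by completing the square in $Z_1$.
\end{proof}

\begin{remark}
In dimension $n\ge3$, the inequality \eqref{adm} is not an algebraic
consequence of semi--positive bisectional curvature. For
$R(t,\bar t,u,\bar u)=|\sum_\alpha t^\alpha u^\alpha|^2$, with $t_m=u_m$
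running through the standard basis, its left side is $2n-n^2$. This is why
our argument leaves open the case mentioned after Corollary \ref{co:C}.
\end{remark}

\section{Vortices along normal crossing divisors}\label{se:snc}

From now on $X\subset\bP^N$ is projective and $\omega$ is an arbitrary
K\"ahler form. To each coframe of $X$ we attach a cotangent vector of
$\cM_\tau$, and we determine its length as $\tau\to\infty$.

\subsection{A family of cotangent vectors}
Fix integers $\kappa_1,\dots,\kappa_n\ge2$, with sum $|\kappa|$, and put
$L=\cO_X(2|\kappa|)$. We assume $|\kappa|$ so large that
\begin{equation}\label{large}
H^1(X,L)=0,\qquad|\kappa|\ge c_1(\cO_X(2))^n .
\end{equation}
By the first condition, the space of divisors is a projective bundle over
a neighborhood of $L$ in $\operatorname{Pic}(X)$. So $\cM_\tau$ is smooth
along $|L|$ for $\tau>\deg L$.

Let $Y$ be the holomorphic coframe bundle of $X$. Its points are
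$y=(x;\theta_1,\dots,\theta_n)$, where the $\theta_\alpha$ form a basis of
$\Lambda^{1,0}_x$. Define a positive Hermitian matrix $\gamma(y)$ by
$\omega_x=\sqrt{-1}\,\gamma_{\alpha\bar\beta}\,
\theta_\alpha\wedge\bar\theta_\beta$.

Fix $y_0\in Y$ over $x_0$, and a linear form $\ell$ with
$\ell(x_0)\neq0$. For $y$ in a neighborhood $Y_0$ of $y_0$ there are
sections $\sigma_1,\dots,\sigma_n$ of $\cO_X(2)$, depending
holomorphically on $y$, such that
\[
\sigma_\alpha(x)=0,\qquad d(\sigma_\alpha/\ell^2)(x)=\theta_\alpha,
\]
and such that their divisors are smooth and meet transversally. Indeed,
$\cO_X(2)$ generates $1$--jets, and the quadrics singular at $x_0$
generate $\cO_X(2)$ away from $x_0$. So Sard's theorem provides such
sections for $y_0$. They extend holomorphically in $y$ with the prescribed
jets, and transversality is an open condition. After shrinking $Y_0$, the
constants below are uniform in $y\in Y_0$.

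Put $\varphi=\varphi_y=\prod_\alpha\sigma_\alpha^{\kappa_\alpha}$. Since
$\varphi(x)=0$, the formula
\[
\lambda_y(a,b)=a(x)/\ell(x)^{2|\kappa|}
\]
vanishes on exact pairs. It defines a cotangent vector of $\cM_\tau$ at
$(L,\varphi_y)$, which is nonzero as $L$ is globally generated. It depends
holomorphically on $y$: along the zero set of $\Phi$, the section
$a_i=\nabla_i\Phi$ is the ordinary derivative of $\Phi$ in any holomorphic
trivialization. We set
\[
m_\tau(y)=\tau^{n-1-|\kappa|}\,\|\lambda_y\|^{-2},
\]
the norm being dual to $G$.

\subsection{Estimates for the solution}
For the solution $h$ of \eqref{vortex} write $|\varphi|_h^2=\tau e^u$.
Then $\Delta u=\tau(e^u-1)$ away from the zeros of $\varphi$, and $u\le0$
by the maximum principle. Fix a Hermitian metric $|\ |_0$ on $\cO_X(1)$
and its powers, and put
\[
U_\tau=\sum_\alpha\kappa_\alpha
\log\frac{\tau|\sigma_\alpha|_0^2}{1+\tau|\sigma_\alpha|_0^2}\le0 .
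\]

\begin{lemma}\label{le:est}
The smooth function $u-U_\tau$ is bounded uniformly for large $\tau$.
\end{lemma}

\begin{proof}
Away from the zeros of $\varphi$ we have $|\Delta U_\tau|\le C_0\tau$ for
$\tau\ge1$, with a constant $C_0\ge1$. Put $\epsilon=1/(2C_0)$, and let
$\tau\ge1/\epsilon$. Then
\[
\Delta(u-U_{\epsilon\tau})\le\tau(e^u-\tfrac12).
\]
So $u\ge-\log2$ at a minimum point of $u-U_{\epsilon\tau}$. It follows
that, on all of $X$,
\[
u\ge U_{\epsilon\tau}-\log2\ge U_\tau+|\kappa|\log\epsilon-\log2 .
\]

For the upper bound we use the metrics $\tau\omega$, which have uniformly
bounded geometry. With respect to them, $u-U_\tau$ has bounded Laplacian.
Its positive part is at most $|U_\tau|$. The integral of $|U_\tau|$ over
unit balls is uniformly bounded, because each $\sigma_\alpha$ vanishes
transversally. The mean value inequality \cite[Theorem 9.20]{GT} now
bounds $u-U_\tau$ from above.
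\end{proof}

Near $x$ we use the coordinates
$z_\alpha=\sqrt\tau\,\sigma_\alpha/\ell^2$, and we put
$z^\kappa=\prod z_\alpha^{\kappa_\alpha}$ and
$\rho_\tau=e^u/|z^\kappa|^2$. Take sequences $\tau_j\to\infty$ and
$y_j\to y$ in $Y_0$. In these coordinates, $\tau_j\omega$ converges
smoothly on compact subsets of $\C^n$ to the constant metric
$\gamma=\gamma(y)$. By Lemma \ref{le:est} and elliptic estimates, a
subsequence of the $\rho_{\tau_j}$ converges in the same sense to a
function $\rho$ satisfying
\begin{equation}\label{model}
\Delta_\gamma\log\rho=|z^\kappa|^2\rho-1,\qquad
C^{-1}\le\rho\prod_\alpha(1+|z_\alpha|^2)^{\kappa_\alpha}\le C
\end{equation}
for some $C$. Since all $\kappa_\alpha\ge2$, the function $\rho$ is
integrable.

\begin{lemma}\label{le:uniq}
For each $\gamma$ there is only one solution $\rho$ of \eqref{model}. In
particular, the whole sequence $\rho_{\tau_j}$ converges to it.
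\end{lemma}

\begin{proof}
Let $\rho,\rho'$ be two solutions. The function $W=\log(\rho/\rho')$ is
bounded, and so is $\Delta_\gamma W=|z^\kappa|^2\rho'(e^W-1)$. Hence $W$
has bounded gradient, and $\max(W,0)$ is subharmonic.

Suppose that $M=\sup W>0$, and choose points $p_j$ with $W(p_j)\to M$. A
subsequence of the functions $\max(W,0)(p_j+\cdot)$ converges locally
uniformly to a subharmonic function with maximum $M$ at the origin. So
$W(p_j+\cdot)\to M$ locally uniformly. There are unit polydiscs at bounded
distance from $p_j$ on which all $|z_\alpha|\ge1$. On them
$\Delta_\gamma W$ is bounded below by a positive constant for large $j$.
This contradicts the uniform convergence of $W$ to a constant. Thus
$W\le0$, and by symmetry $W=0$.
\end{proof}

\subsection{The limit of the length}
Let $\cZ$ be the set of smooth pairs $(a,b)$ on $\C^n$, consisting of a
function and a $(0,1)$--form, with $\db a+z^\kappa b=0$ and $a(0)=1$. Put
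\[
N_\gamma(a,b)=\int_{\C^n}\big(|a|^2\rho+|b|_\gamma^2\big)\,dV_\gamma,
\qquad m(\gamma)=\inf_{\cZ}N_\gamma .
\]
The pair $(1,0)$ shows that $m(\gamma)$ is finite. If
$c=\operatorname{diag}(c_\alpha)$ with $c_\alpha>0$, then the substitution
$z\mapsto cz$ and Lemma \ref{le:uniq} give
\begin{equation}\label{scale}
m(c\gamma c)=m(\gamma)\prod_\alpha c_\alpha^{2\kappa_\alpha}.
\end{equation}

\begin{lemma}\label{le:dense}
The number $m(\gamma)$ is the infimum of
$N_\gamma(1-z^\kappa\eta,\db\eta)$ over $\eta\in C_c^\infty(\C^n)$.
\end{lemma}

\begin{proof}
Let $(a,b)\in\cZ$ with $N_\gamma(a,b)<\infty$. Let $r_\zeta$ be
multiplication by a scalar $\zeta$ of modulus one. By Lemma
\ref{le:uniq}, the circle action
$(a,b)\mapsto(r_\zeta^*a,\zeta^{|\kappa|}r_\zeta^*b)$ on $\cZ$ preserves
$N_\gamma$. Averaging does not increase $N_\gamma$, so we may assume that
$(a,b)$ is invariant.

We have $\db b=0$, so $b=\db\eta$ for a smooth function $\eta$. After
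averaging, $\eta(\zeta z)=\zeta^{-|\kappa|}\eta(z)$. The function
$a+z^\kappa\eta$ is holomorphic and invariant, hence equal to $1$.

Let $r=|z|_\gamma$. The equivariance gives $\eta(0)=0$ and
$\big|\partial_r\eta+|\kappa|\eta/r\big|\le2|b|_\gamma$. On each ray,
integration by parts yields, for every $T>0$,
\[
\re\int_0^T\Big(\partial_r\eta+\frac{|\kappa|}{r}\eta\Big)\bar\eta\,
r^{2n-2}dr\ \ge\ (|\kappa|-n+1)\int_0^T|\eta|^2r^{2n-3}dr .
\]
Since $|\kappa|\ge2n$, the Cauchy--Schwarz inequality shows that
$\eta/r\in L^2(\C^n)$.

Let $\beta_T=\beta(r/T)$, where $\beta$ is a compactly supported cutoff
function equal to one near zero. As $T\to\infty$, we get
$\db(\beta_T\eta)\to b$ in $L^2$. Since $\rho$ is integrable, we also get
$1-z^\kappa\beta_T\eta=\beta_Ta+1-\beta_T\to a$ in $L^2(\rho)$.
\end{proof}

\begin{proposition}\label{pr:limit}
If $\tau_j\to\infty$ and $y_j\to y$ in $Y_0$, then
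$m_{\tau_j}(y_j)\to m(\gamma(y))$, and this limit is positive.
\end{proposition}

\begin{proof}
We mostly omit the index $j$. For a section $a$ of $L$ put
$\hat a=\tau^{|\kappa|/2}a/\ell^{2|\kappa|}$, so that
$a/\varphi=\hat a/z^\kappa$. By definition, $m_\tau$ is the minimum of
\begin{equation}\label{Ntau}
\tau^{n-1}\|(a,b)\|^2
=\int_X\big(|a/\varphi|^2e^u+|b|^2_{\tau\omega}\big)\,dV_{\tau\omega}
\end{equation}
over the closed pairs with $\hat a(0)=1$. In the chart $z$, the first term
of the integrand is $|\hat a|^2\rho_\tau$.

We first bound $m_\tau$ from above. The sections $\sigma_\alpha$ belonging
to $y$ have $c_1(\cO_X(2))^n$ common zeros. By \eqref{large} there is a
product of linear forms $\sigma_0\in H^0(X,L)$ which equals
$\ell^{2|\kappa|}$ at $x$ and vanishes at the other common zeros. Given
$\eta\in C_c^\infty(\C^n)$, consider the closed pair
\[
(a,b)=\big(\tau^{-|\kappa|/2}\sigma_0-\varphi\,\eta(z),\ \db\eta(z)\big).
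\]
It satisfies $\hat a(0)\to1$. Outside the support of $\eta(z)$, Lemma
\ref{le:est} bounds the integrand of \eqref{Ntau} by
\[
C\,|\sigma_0|_0^2\,\tau^n\prod_\alpha
(1+\tau|\sigma_\alpha|_0^2)^{-\kappa_\alpha}\,dV_\omega .
\]
In rescaled coordinates at a common zero, this is dominated by a constant
times the integrable function $\prod(1+|z_\alpha|^2)^{-\kappa_\alpha}$.
Hence the integral over a small fixed neighborhood of $x$ tends to
$N_\gamma(1-z^\kappa\eta,\db\eta)$. The integrals near the other common
zeros tend to zero, because $\sigma_0$ vanishes there. Near a point where
only $n'<n$ of the $\sigma_\alpha$ vanish, the integral is
$O(\tau^{\,n-n'-2(n-n')})$, which also tends to zero. By Lemma
\ref{le:dense}, we conclude that $\limsup m_\tau\le m(\gamma)$.

For the lower bound, pass to a subsequence realizing $\liminf m_\tau$, and
take the minimizers $(a,b)$. They are harmonic. So, with respect to
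$\tau\omega$,
\[
\db\hat a=-z^\kappa b,\qquad\db b=0,\qquad
\db^*b=\rho_\tau\,\ol{z^\kappa}\,\hat a .
\]
The pairs $(\hat a,b)$ are locally bounded in $L^2$ by the first part. By
elliptic estimates, a subsequence converges smoothly on compact sets to
some $(a_\infty,b_\infty)\in\cZ$. Fatou's lemma gives
\[
m(\gamma)\le N_\gamma(a_\infty,b_\infty)\le\liminf m_\tau\le m(\gamma).
\]
Finally, $N_\gamma(a_\infty,b_\infty)>0$ because $a_\infty(0)=1$.
\end{proof}

\section{Curvature of the base manifold}\label{se:conv}

\begin{proof}[Proof of Theorem \ref{th:B}]
Choose $t\in T^{1,0}_{x_0}X$ such that the Hermitian form
$R(t,\bar t,\cdot,\cdot)$ has eigenvalues $r_1,\dots,r_n$ with $r_1<0$.
Take $\kappa_2=\dots=\kappa_n=2$, and take $\kappa_1$ so large that
\eqref{large} holds and
\begin{equation}\label{neg}
\sum_\alpha\kappa_\alpha r_\alpha<0 .
\end{equation}
Let $L=\cO_X(2|\kappa|)$. Suppose that, for a sequence $\tau_j\to\infty$,
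the bisectional curvature of $\cM_{\tau_j}$ is semi--positive at all
points of $|L|$.

The cotangent bundle of $\cM_{\tau_j}$ is then Griffiths semi--negative at
these points. Hence $\log\|\lambda_y\|^2$, and with it
$-\log m_{\tau_j}$, is plurisubharmonic on each of the open sets $Y_0$.
Put $\Gamma=-\log m$. By Proposition \ref{pr:limit}, the functions
$-\log m_{\tau_j}$ converge locally uniformly to $\Gamma\circ\gamma$. So
$\Gamma\circ\gamma$ is continuous and plurisubharmonic on $Y$, and
$\Gamma$ is continuous.

For a Hermitian matrix $B$, a fiber of $Y\to X$ contains a holomorphic
curve along which
$\gamma=e^{\zeta B}(e^{\zeta B})^*=e^{2(\re\zeta)B}$, $\zeta\in\C$. Hence
$s\mapsto\Gamma(e^{sB})$ is convex. These functions are uniformly bounded
for $|B|=1$ and $|s|\le1$. It follows that, near the identity matrix $I$,
\begin{equation}\label{lip}
|\Gamma(\gamma)-\Gamma(I)|\le C|\gamma-I| .
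\end{equation}

Now take a holomorphic disc through $x_0$ with tangent vector $t$. Along
it choose a holomorphic frame of $T^{1,0}X$ which is normal at the origin
and diagonalizes $R(t,\bar t,\cdot,\cdot)$ there. The dual coframes form a
holomorphic disc in $Y$, on which
\[
\gamma(\zeta)=\operatorname{diag}(1-r_\alpha|\zeta|^2)+O(|\zeta|^3).
\]
By \eqref{scale} and \eqref{lip},
\[
\Gamma(\gamma(\zeta))=\Gamma(I)
+\sum_\alpha\kappa_\alpha r_\alpha\,|\zeta|^2+O(|\zeta|^3).
\]
By \eqref{neg}, this subharmonic function has a strict local maximum at
the origin, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:C}]
Clearly (b) implies (a), and (a) implies (c) by Theorem \ref{th:B}.

Assume (c). By Mok's theorem \cite{Mo}, the universal cover of $X$ is
holomorphically isometric to $\C^k\times X'$. Here $\C^k$ is flat, and
$X'$ is a product of compact Hermitian symmetric spaces with their
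symmetric metrics and of projective spaces with metrics of semi--positive
bisectional curvature. The flat and the symmetric factors have
semi--positive curvature operator. If all the projective spaces have
dimension at most two, then Theorem \ref{th:A} gives (b).

If $\omega$ has constant scalar curvature, then so has each factor. Such a
metric on $\bP^m$ is Einstein, since its Ricci form is harmonic. It is
therefore a Fubini--Study metric \cite{BM}, and Theorem \ref{th:A} applies
again.

In general, the deck transformations preserve the splitting
$\C^k\times X'$, and they act on $X'$ through a compact group of
automorphisms. The symmetric metrics on $X'$ with $\Ric=g$ form a
symmetric space of noncompact type, on which $\operatorname{Aut}(X')$ acts
by isometries. By Cartan's fixed point theorem, one of these metrics is
invariant under our compact group. Its product with the flat metric
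descends to $X$, and satisfies (b) by Theorem \ref{th:A}.
\end{proof}

\begin{remark}\label{re:rank}
Theorem \ref{th:A} does not extend to ranks $(2,1)$, even for $X=\bP^1$.
Consider the non--split extensions
\[
0\longrightarrow\cO(1)\longrightarrow E_1\longrightarrow\cO(4)
\longrightarrow0 .
\]
They are parametrized by a projective line $S$, and
$E_1\simeq\cO(2)\oplus\cO(3)$. Let $E_2=\cO$, and let $\phi$ be a section
of $\cO(1)\subset E_1$ vanishing at a fixed point $x$. The sub--triples of
largest slope in each rank are $(\cO(3),0)$, $(E_1,0)$ and $(\cO(1),\cO)$.
Their slopes are $3$, $5/2$ and $(1+\tau)/2$, while the triple has slope
$(5+\tau)/3$. So these triples are stable for $4<\tau<7$. They are smooth
points of the moduli space, since $H^1(X,E_1)=0$.

In the family over $S$, the bundle $E_2$ becomes $\cO\boxtimes\cO_S(1)$
and the quotient of $E_1$ becomes $\cO(4)\boxtimes\cO_S$. Evaluate the
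variation of $\phi$ at $x$, as in Section \ref{se:snc}, and project it to
this quotient. This gives a holomorphic map from the pull--back of the
tangent bundle of the moduli space to $\cO_S(-1)$. The map is surjective,
because $E_1$ is globally generated. Hence the moduli space has no
K\"ahler metric of semi--positive bisectional curvature.
\end{remark}

\end{document}
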